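\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathptmx}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\kk}{\Bbbk}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\hd}{\mathbin{\nabla}}

\title{{\bfseries Extensions between real simple modules\\ over a quantum loop algebra}}
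\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the first extension group between any two commuting real simple modules over a quantum loop algebra of arbitrary type. All extensions between distinct modules come from the exchange relations of a cluster, and the dimension of the space of self-extensions is the number of prime factors. Between any two distinct cluster monomials, commuting or not, the group has dimension at most one. We also obtain the whole Ext quiver of every Hernandez--Leclerc category whose simple objects are all real.
\end{abstract}

\section{Introduction}

Let $\g$ be a finite-dimensional complex simple Lie algebra and $U_q(L\g)$ its quantum loop algebra, with $q$ an indeterminate. The finite-dimensional simple $U_q(L\g)$-modules were classified long ago, but little is known about how they can be glued together. This article is about the following problem.

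\begin{prob}\label{prob}
Determine $\Ext^1(V,V')$ for finite-dimensional simple $U_q(L\g)$-modules $V,V'$.
\end{prob}

The classical problem was solved by Chari and Greenstein \cite{CG} for current algebras and by Kodera \cite{Ko} for all Lie algebras $A\otimes\g$. There a simple module is a tensor product of evaluation modules, and an extension alters at most one factor. In the quantum case no such factorization is available. The blocks are known \cite{EM,CM}. Chari, Moura and Young \cite{CMY} studied self-extensions and conjectured that a nontrivial simple module $V$ is prime if and only if $\dim\Ext^1(V,V)=1$. They proved this for $\mathfrak{sl}_2$, and they showed that the dimension is one for a family containing the minimal affinizations. For $\mathfrak{sl}_2$, Lunde \cite{Lu} showed that the dimension is the number of prime factors.

Our substitute for evaluation modules comes from the theory of monoidal categorification, due to Hernandez and Leclerc \cite{HL1,HL2} and to Kashiwara, Kim, Oh and Park \cite{KKOP1,KKOP2}. Two simple modules are said to \emph{commute} if their tensor product is simple, and a simple module is \emph{real} if it commutes with itself. Any finite set of modules lies in a Hernandez--Leclerc type subcategory $\F_S$ of finite rank $n$. A \emph{cluster} of $\F_S$ is a family $M_1,\dots,M_n$ of distinct, pairwise commuting, real prime modules (Definition~\ref{dfn:cluster}), and a tensor product of its members is called a \emph{monomial}. Every mutable index $k$ has an exchange sequence
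\[
0\longrightarrow P_k\longrightarrow M_k\otimes M_k'\longrightarrow Q_k\longrightarrow 0
\]
in which $P_k$ and $Q_k$ are monomials. Our main result says that these sequences account for all extensions between distinct monomials.

\begin{thm}\label{thm:main}
Let $V,V'$ be commuting real simple modules. They are monomials in a common cluster, and for any such cluster the following hold.
\begin{enumerate}
\item Suppose that $V\not\simeq V'$. Then $\Ext^1(V,V')\neq0$ if and only if
\[
\{V,V'\}=\{X\otimes P_k,\ X\otimes Q_k\}
\]
for some mutable index $k$ and some monomial $X$. In that case $\Ext^1(V,V')$ is one-dimensional, spanned by $X\otimes M_k\otimes M_k'$ or by $M_k'\otimes M_k\otimes X$.
\item If $V\simeq\bigotimes_k M_k^{\otimes\nu_k}$, then $\dim\Ext^1(V,V)=\sum_k\nu_k$.
\end{enumerate}
\end{thm}

Part (ii) proves the conjecture of \cite{CMY} for all real modules. We do not assume that a real module can be reached from the standard initial cluster by mutations.

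The theorem also controls pairs which do not commute. The class $[N]$ of a simple object of $\F_S$ is a Laurent polynomial in the classes of any cluster, and it has a leading monomial $\ini(N)$, whose exponent is the $g$-vector of $N$. Put $y_k=[P_k]/[Q_k]$, and let $\Lambda$ be the R-matrix invariant of \cite{KKOP1}.

\begin{thm}\label{thm:second}
Let $V,V'$ be nonisomorphic real simple objects of $\F_S$.
\begin{enumerate}
\item Suppose that $\Lambda(V',V)\le0$. Then $\Ext^1(V,V')$ is one-dimensional if there is a cluster in which $V$ is a monomial and $\ini(V')=[V]y_k^{-1}$ for some $k$. Otherwise it is zero.
\item Suppose that $V$ and $V'$ are monomials in two clusters connected by mutations. Then $\dim\Ext^1(V,V')\le1$. If equality holds, then $\ini(V')=\ini(V)y_k^{\pm1}$ for some cluster and some $k$.
\item Suppose that all simple objects of $\F_S$ are real. Then $\Ext^1(V,V')=0$ unless $V$ and $V'$ commute.
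\end{enumerate}
\end{thm}

Part (ii) applies to any two cluster monomials in the sense of \cite{HL2,KKOP2}. Part (iii) and Theorem~\ref{thm:main} solve Problem~\ref{prob} completely for $\g=\mathfrak{sl}_2$ and for the categories $\mathcal C_1$ of types $A,D,E$, where all simple modules are real \cite{CP1,HL1,Na}. The problem is not solved here in full generality. When $\Lambda(V,V')$ and $\Lambda(V',V)$ are both positive, (ii) gives a bound and a necessary condition only. For modules which are not real, our results are Propositions~\ref{prop:hom} and~\ref{prop:sign}.

As in \cite{CG,Ko}, duality is used to turn extensions into homomorphisms. The new ingredients have no classical counterpart. Tensoring with a suitable real module $M$ splits the extension, so that it can be found inside $V\otimes\End(M)$. For $M=M_k$, the quotient of $\End(M_k)$ by the scalars embeds in $Q_k\otimes P_k^*$, which has simple socle.

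Section~2 collects what we need on $q$-characters, R-matrices and clusters. Theorem~\ref{thm:main} is proved in Section~3 and Theorem~\ref{thm:second} in Section~4.

\section{Finite-dimensional modules over a quantum loop algebra}

\subsection{Quantum loop algebras}

We work over the algebraic closure $\kk$ of $\mathbb C(q)$. Let $I$ index the simple roots $\alpha_i$ of $\g$, let $\alpha_0$ be minus the highest root, and put $q_i=q^{d_i}$ as usual. The algebra $U=U_q(L\g)$ has Chevalley generators $e_i,f_i,t_i^{\pm1}$ ($i\in I\sqcup\{0\}$), with $t_i$ grouplike and
\[
\Delta(e_i)=e_i\otimes t_i^{-1}+1\otimes e_i,\qquad \Delta(f_i)=f_i\otimes1+t_i\otimes f_i .
\]
Its Drinfeld generators are $x^\pm_{i,m}$, $h_{i,m}$ and $t_i^{\pm1}$ ($i\in I$). Let $\F$ be the category of finite-dimensional modules of type~1, and let $\K$ be its Grothendieck ring tensored with $\mathbb C$. We abbreviate $M^{\otimes r}$ to $M^r$, and write $M_z$ for the spectral shift of $M$.

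We take the dual $M^*$ for which $M^*\otimes M\to\kk$ and $\kk\to M\otimes M^*=\End(M)$ are homomorphisms. Then $\Ext^j(X\otimes M,Y)\simeq\Ext^j(X,Y\otimes M^*)$ for $j=0,1$. Under this isomorphism, the map $\Ext^1(X,Y)\to\Ext^1(X,Y\otimes\End(M))$ becomes the map induced by the functor $-\otimes M$.

The anti-automorphism of $U$ which exchanges $x^+_{i,m}$ and $x^-_{i,m}$ and fixes $h_{i,m}$ and $t_i$ defines a duality on $\F$ fixing every simple module. Hence
\begin{equation}\label{eq:sym}
\Ext^1(V,W)\simeq\Ext^1(W,V)\qquad\text{for simple $V,W$.}
\end{equation}

\subsection{Simple modules}\label{ss:simple}

We use $q$-characters \cite{FR,FM}. The simple modules $L(\pi)$ are indexed by the dominant monomials $\pi$ in variables $Y_{i,a}$, $(i,a)\in I\times\kk^\times$. We write $\pi_N$ for the highest weight of a simple module $N$. All other monomials in the $q$-character of $L(\pi)$ are products of $\pi$ with elements $A_{i,a}^{-1}$. Here $A_{i,a}$ is $Y_{i,aq_i^{-1}}Y_{i,aq_i}$ times inverses of certain $Y_{j,aq^r}$ with $|r|<d_i$. We call $(i,aq_i^{\pm1})$ the \emph{ends} of $A_{i,a}$, and denote by $\A$ the group generated by all $A_{i,a}$. If $\Ext^1(W,V)\ne0$ for simple $V,W$, then $\pi_W/\pi_V\in\A$ by the block decomposition \cite{EM,CM}.

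Consider the equivalence relation on $I\times\kk^\times$ generated by occurrence in a common $A_{i,a}$. Within a class, spectral parameters are ordered by the exponent of $q$. A \emph{window} is a finite set $S$ whose intersection with each class consists of all points with exponent in some, possibly empty, interval. Put $n=|S|$. Let $\PP_S$ be the group of Laurent monomials in the $Y_s$ ($s\in S$), and let $\A_S$ be generated by the $A_{i,a}$ with both ends in $S$. Let $\F_S$ be the category of modules whose composition factors have highest weights in $\PP_S$.

In a product of powers of the $A_{i,a}$, the extreme ends in each class do not cancel. It follows that $\A\cap\PP_S=\A_S$ and that $\F_S$ is closed under tensor products. By triangularity, its complexified Grothendieck ring $\K_S$ is the polynomial ring in the $[L(Y_s)]$, $s\in S$.

The set $S$ is a disjoint union of maximal \emph{strings} $(i,a),(i,aq_i^2),(i,aq_i^4),\dots$. The generators of $\A_S$ and the first variables of the maximal strings together form a basis of $\PP_S$. Thus $\A_S$ is a direct summand of $\PP_S$. For $s\in S$, let $T_s$ be the Kirillov--Reshetikhin module attached to the string which starts at $s$ and runs to the end of $S$. Each non-highest monomial of $T_s$ involves some $A_{i,a}^{-1}$ with an end outside $S$ \cite{He}. Therefore all tensor products of the $T_s$ are simple (cf.\ \cite{HL2}).

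\subsection{R-matrices}

Integers $\Lambda(M,N)$ and $\dd(M,N)=\frac12(\Lambda(M,N)+\Lambda(N,M))$ are attached in \cite{KKOP1} to simple modules $M,N$. We use the following facts from \cite{KKKO} and \cite[Sections 3 and 4]{KKOP1}. All modules named in (R1)--(R3) are simple.
\begin{description}
\item[(R1)] We have $\dd(M,N)\ge0$. If $M$ is real, then $\dd(M,N)=0$ if and only if $M$ and $N$ commute.
\item[(R2)] If $X$ is a composition factor of $N_1\otimes N_2$, then $\Lambda(X,M)\le\Lambda(N_1,M)+\Lambda(N_2,M)$ and $\Lambda(M,X)\le\Lambda(M,N_1)+\Lambda(M,N_2)$. Both are equalities if $N_1\otimes N_2$ is simple.
\item[(R3)] Let $M$ be real. Then $N\otimes M$ and $M\otimes N$ have simple heads $N\hd M$ and $M\hd N$, and the head of each is isomorphic to the socle of the other. Each head has multiplicity one and determines $N$. The two heads are isomorphic only if $M$ and $N$ commute. Among the composition factors $X$, only $N\hd M$ satisfies $\Lambda(X,M)=\Lambda(N,M)$, and only $M\hd N$ satisfies $\Lambda(M,X)=\Lambda(M,N)$.
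\end{description}
By (R1) and (R2), a tensor product of pairwise commuting real modules is real.

We also need the definition of $\Lambda$. The universal R-matrix gives homomorphisms $R_{X,Y}(z)\colon X\otimes Y_z\to Y_z\otimes X$ over $\kk((z))$, natural in $X,Y\in\F$. On a tensor product of highest weight vectors it acts through its Cartan part, which up to a constant has the form
\begin{equation}\label{eq:cartan}
\exp\Bigl(\sum_{m>0}z^m\sum_{i,j}c_{ij}^{(m)}\,h_{i,-\sigma m}\otimes h_{j,\sigma m}\Bigr).
\end{equation}
Here $c^{(m)}_{ij}\in\kk$, and the sign $\sigma$ depends only on conventions. The resulting scalar $\rho_{\pi,\pi'}(z)$ is multiplicative in each of the two highest weights. For simple $M,N$ the normalized R-matrix $\rho_{\pi_M,\pi_N}^{-1}R_{M,N}$ is rational in $z$. If $o(M,N)\geq 0$ is the order of its pole at $z=1$, then
\begin{equation}\label{eq:Lambda}
\Lambda(M,N)=\langle\pi_M,\pi_N\rangle+2o(M,N),\qquad \dd(M,N)=o(M,N)+o(N,M).
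\end{equation}
The form $\langle\ ,\ \rangle$ is bilinear on Laurent monomials, and $\langle\pi,\pi'\rangle=-2\ord_{z=1}\rho_{\pi,\pi'}$ whenever $\rho_{\pi,\pi'}$ is rational \cite[Section 3]{KKOP1}. This is the case for $\pi\in\A$, since $A_{i,a}$ corresponds to a Drinfeld--Cartan current \cite{FR}. The eigenvalues of that current give
\begin{equation}\label{eq:pair}
\langle A_{i,a},Y_{j,b}\rangle=\pm2\,\delta_{ij}\,(\delta_{b,aq_i}-\delta_{b,aq_i^{-1}}).
\end{equation}
So $\frac12\langle\ ,\ \rangle$ induces a surjection $\PP_S\to\Hom(\A_S,\mathbb Z)$. Its kernel $\ZZ_S$ is generated by the products of the variables in the maximal strings.

\subsection{Clusters}

The results of this subsection are preparatory, and we claim no novelty for them. For clusters reached from the standard one they are contained in, or close to, \cite{KKOP1,KKOP2,KK}. The use of factoriality goes back to \cite{GLS}. Arbitrary maximal commuting families of real modules are studied by Sakamoto \cite{Sa}, who proves in particular that a real prime module has a prime class and that real modules factor uniquely. We include proofs in order to have the precise statements that we need.

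For a real module $G$, let $\K[G^{-1}]$ be the localization at $[G]$. Let $\B_G$ be the set of elements $[X]/[G]^r$, where $X$ is a simple module commuting with $G$. Such an element is determined by its \emph{weight} $\pi_X\pi_G^{-r}$.

\begin{lem}\label{lem:lead}
\begin{enumerate}
\item The set $\B_G$ is a basis of $\K[G^{-1}]$, and $\deg_G([X]/[G]^r)=\Lambda(X,G)$ defines a grading of this ring.
\item The class of a simple module $N$ is a sum of elements of $\B_G$ with weights in $\pi_N\A$. Its components of highest and lowest degree are single elements of $\B_G$, of degrees $\Lambda(N,G)$ and $-\Lambda(G,N)$, and each determines $N$. The highest one is
\[
\ini_G(N)=[N\hd G^r]/[G]^r\qquad(r\gg0).
\]
\item If all degrees occurring in $\sum_Nc_N[N]\in\K$ lie in an interval, then so do the degrees occurring in each $[N]$ with $c_N\ne0$. In particular, an element of $\B_G\cap\K$ is the class of a simple module commuting with $G$.
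\end{enumerate}
\end{lem}
\begin{proof}
If $\dd(N,G)>0$, then (R2) and (R3) give $\dd(X,G)<\dd(N,G)$ for every composition factor $X$ of $N\otimes G$. Hence all factors of $N\otimes G^r$ commute with $G$ once $r\ge\dd(N,G)$, and $\B_G$ is a basis. Suppose that $N_1,N_2$ commute with $G$. Adding the two inequalities of (R2), we see that both are equalities. This gives the grading. Part (ii) is (R3) applied to $G^r$. Part (iii) follows, since extreme components of distinct simple modules cannot cancel.
\end{proof}

\begin{dfn}\label{dfn:cluster}
A \emph{cluster} of $\F_S$ is a family $M_1,\dots,M_n$ of pairwise nonisomorphic, pairwise commuting real objects whose classes $x_k=[M_k]$ are irreducible in $\K_S$. An index $k$ is \emph{frozen} if $M_k$ commutes with all simple objects of $\F_S$, and \emph{mutable} otherwise.
\end{dfn}

\begin{prop}\label{prop:cluster}
\begin{enumerate}
\item Every real object of $\F_S$ is a monomial in some cluster.
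\item Let $G=\bigotimes_kM_k$ be the product of a cluster. Then $\K_S[G^{-1}]=\mathbb C[x_1^{\pm1},\dots,x_n^{\pm1}]$, and the elements of $\B_G$ in this ring are the Laurent monomials. The weights $\pi_k=\pi_{M_k}$ form a basis of $\PP_S$. A simple object of $\F_S$ commuting with all $M_k$ is a monomial.
\item The $\pi_k$ with $k$ frozen form a basis of $\ZZ_S$.
\end{enumerate}
\end{prop}
\begin{proof}
{\bf (Step 1)} Let $G$ be a product of pairwise commuting real objects $G_j$ whose highest weights generate a subgroup of finite index in $\PP_S$. Put $\B=\B_G\cap\K_S[G^{-1}]$. Let $X_1,X_2\in\F_S$ commute with $G$, and let $X$ be a composition factor of $X_1\otimes X_2$. By Lemma~\ref{lem:lead}(i) and \eqref{eq:Lambda}, the element $\pi_X/\pi_{X_1}\pi_{X_2}$ of $\A_S$ is orthogonal to every $\pi_{G_j}$. It is therefore trivial by \eqref{eq:pair}, and $X_1\otimes X_2$ is simple.

Thus $\B$ is a monoid, embedded in $\PP_S$ by the weight. Its image contains all $Y_s$ and a subgroup of finite index, so it is the whole of $\PP_S$. Hence $\K_S[G^{-1}]$ is the group algebra of $\B$. Its units modulo scalars are freely generated by the irreducible factors of $[G]$. So these factors, suitably scaled, form a basis of the group $\B$. By Lemma~\ref{lem:lead}(iii) they are classes of simple modules, and these modules form a cluster. A Laurent monomial in them lies in $\K_S$ only if its exponents are nonnegative. In any cluster, distinct monomials are nonisomorphic, so the $\pi_k$ are independent and the argument applies. This proves (ii).

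{\bf (Step 2)} Let $V$ be real, and put $G_s=T_s\hd V^r$ with $r$ large. For $\nu\in\mathbb Z_{\ge0}^S$ we have
\[
\prod_s\bigl([G_s]/[V]^r\bigr)^{\nu_s}=\ini_V\Bigl(\bigotimes_sT_s^{\nu_s}\Bigr).
\]
These are distinct elements of $\B_V$. Hence $V$ and the $G_s$ are pairwise commuting real modules, and the $n$ weights $\pi_{G_s}\pi_V^{-r}$ are independent. Step~1 now gives (i).

{\bf (Step 3)} If $M$ is real and $\pi_M\in\ZZ_S$, then every simple class in $\K_S$ is homogeneous for $\deg_M$. So $M$ commutes with all simple objects. Conversely, $L(Y_{i,aq_i^{-1}})\otimes L(Y_{i,aq_i})$ has two composition factors whose highest weights differ by $A_{i,a}$. Hence $\pi_k\in\ZZ_S$ for frozen $k$. The modules $T_s$ of maximal strings commute with all simple objects, so they are monomials in the frozen $M_k$. This proves (iii).
\end{proof}

Fix a cluster with product $G$. Write $\deg_k=\deg_{M_k}$, $\ini=\ini_G$ and $F_k=\bigotimes_{l\ne k}M_l$. By Proposition~\ref{prop:cluster} and \eqref{eq:pair}, the group $\A_S$ has a basis $\gamma_k$, indexed by the mutable $k$, with $\langle\gamma_k,\pi_l\rangle=2\delta_{kl}$ for all $l$. Let $y_k$ be the Laurent monomial of weight $\gamma_k$, and write
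\[
y_k=\prod_lx_l^{b_{lk}}=[P_k]/[Q_k]
\]
with coprime monomials $P_k,Q_k$. Then $\deg_ly_k=2\delta_{kl}$. For mutable $k,l$ we have $2b_{lk}=\langle\gamma_l,\gamma_k\rangle=-2b_{kl}$.

Let $N\in\F_S$ be simple. By Lemma~\ref{lem:lead}(ii) and the equality $\Lambda(N,G)=\sum_l\Lambda(N,M_l)$, we have
\begin{equation}\label{eq:deg}
\deg_l\ini(N)=\Lambda(N,M_l)\qquad\text{for all $l$,}
\end{equation}
and $[N]/\ini(N)$ is a polynomial in the $y_k^{-1}$ with nonnegative integer coefficients. We note the following consequence.
\begin{description}
\item[($*$)] If $k$ is mutable and $N$ commutes with $F_k$, then $[N]=x^\mu p(y_k)$ for a Laurent polynomial $p$. If $\mu_k\ge0$, then $N$ is a monomial. If $\mu_k<0$, then $p$ has at least two terms.
\end{description}
Indeed, if $\mu_k\ge0$, then the simple class $[N\otimes F_k^r]$ is a sum of classes of monomials for large $r$, so it has only one term. Similarly, a frozen $x_k$ never has a negative exponent in $[N]$, because for large $r$ all factors of $N\otimes F_k^r$ are monomials.

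\begin{prop}\label{prop:mut}
Let $k$ be mutable. There are a simple object $M_k'$ and an exact sequence
\[
0\longrightarrow P_k\longrightarrow M_k\otimes M_k'\longrightarrow Q_k\longrightarrow0 .
\]
Replacing $M_k$ by $M_k'$ gives a cluster, the \emph{mutation} at $k$, in which $y_k$ is replaced by $y_k^{-1}$.
\end{prop}
\begin{proof}
Suppose that every simple object commuting with $F_k$ commutes with $M_k$. Then $\K_S[F_k^{-1}]$ is spanned by Laurent monomials, so $\K_S=\K_S[F_k^{-1}]\cap\K_S[M_k^{-1}]$ is graded by $\deg_k$. For a simple object $N$, Lemma~\ref{lem:lead}(iii) then gives $\ini_{M_k}(N)=[N']=\ini_{M_k}(N')$ with $N'$ commuting with $M_k$. Hence $N\simeq N'$, and $k$ is frozen, a contradiction.

So some simple class has the form $x^\mu p(y_k)$ with $\mu_k<0$. In $\K_S[F_k^{-1}]$ the prime $x_k$ divides $p(y_k)$, and hence a factor $1+cy_k$ with $c\ne0$. Since $\gamma_k$ is primitive in $\PP_S$, this factor is irreducible in the Laurent ring. Choose $\lambda$ so that $w=x^\lambda(1+cy_k)$ is an irreducible element of $\K_S$. Then $\lambda_k<0$.

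Expand $w$ in simple classes. By Lemma~\ref{lem:lead}, each class which occurs is that of a monomial or has the form $x^{\mu}(1+y_k)$. Comparing the terms in which $x_k$ has exponent $\lambda_k$, we find that $c=1$ and that $w=[M_k']$ for a simple object $M_k'$. This object commutes with $F_k$, and $\dd(M_k,M_k')=1$. The composition factors of $M_k\otimes M_k'$ therefore commute with the whole cluster. They are two monomials with ratio $y_k$, so $\lambda_k=-1$. They are coprime because $w$ is irreducible, so they are $P_k$ and $Q_k$. By (R3) the socle is $P_k$.

The module $M_k\otimes M_k'\otimes M_k'$ has length two. If $M_k'\otimes M_k'$ were not simple, its factors would commute with $M_k$ and $F_k$, and would be monomials. This is impossible, since $x_k$ has exponent $-2$ in $w^2$. Thus $M_k'$ is real. Finally $\langle\gamma_k,\pi_{M_k'}\rangle=-2$, which gives the last assertion.
\end{proof}

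The $T_s$ are real and prime, so they form a cluster. It is the initial seed of \cite{HL2} restricted to $S$, and its iterated mutations are the usual monoidal seeds \cite{KKOP1,KKOP2}.

\section{Extensions between simple modules}

\subsection{Tensoring an extension with a real module}

\begin{lem}\label{lem:kill}
Let $V,W$ be nonisomorphic simple modules, and let $G$ be real.
\begin{enumerate}
\item If $V$ commutes with $G$ and $\Lambda(W,G)<\Lambda(V,G)$, then the map $\Ext^1(W,V)\to\Ext^1(W\otimes G,V\otimes G)$ is zero.
\item If $\Lambda(W,G)\ge\Lambda(V,G)$, then the map $\Ext^1(W,V)\to\Ext^1(W\otimes G,V\hd G)$ is injective.
\end{enumerate}
\end{lem}
\begin{proof}
Let $0\to V\to E\to W\to0$ be nonsplit.

(i) The homomorphism $\rho_{\pi_V,\pi_G}^{-1}R_{E,G}$ restricts to the normalized R-matrix on $V\otimes G_z$, which is regular and invertible at $z=1$. Since $\pi_W/\pi_V\in\A$, the map induced on $W\otimes G_z$ is rational too. By \eqref{eq:Lambda} it vanishes at $z=1$ to the order $\frac12(\Lambda(V,G)-\Lambda(W,G))>0$. To be a homomorphism with these two diagonal blocks is a system of linear equations over $\kk(z)$. The system has a solution over $\kk((z))$, so it has a rational solution $R(z)$.

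If $R(z)$ had a pole at $z=1$, its leading coefficient would give a nonzero homomorphism from $W\otimes G$ to the simple module $G\otimes V$. Then $W\hd G\simeq V\hd G$, contrary to (R3). So $R(1)$ is defined. It maps $E\otimes G$ into $G\otimes V$ and is invertible on $V\otimes G$. Hence $E\otimes G$ splits.

(ii) Suppose that the class of $E$ is in the kernel. Then $V\otimes G\to V\hd G$ extends to $E\otimes G$, and we obtain a homomorphism $E\to(V\hd G)\otimes G^*$. It is nonzero on the socle $V$, so it is injective. The evaluation map shows that $\ini_G(G^*)=[G]^{-1}$. Thus the highest component of $[V\hd G][G^*]$ is the single basis element $\ini_G(V)$. Every composition factor $X\not\simeq V$ of the target therefore has $\Lambda(X,G)<\Lambda(V,G)$. For $X=W$ this is a contradiction.
\end{proof}

\subsection{A key lemma}

\begin{lem}\label{lem:key}
Let $M$ be a simple module, and let $B$ be a unital subalgebra of $\End(M)$ which is also a $U$-submodule. Then $M\simeq M'\otimes M''$ for some $M',M''\in\F$, in such a way that $B=\End(M')\otimes1$.
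\end{lem}
\begin{proof}
The algebra $B$ is graded by weights. Let $x$ be $f_i$ or $e_it_i$, so that $\Delta(x)=x\otimes1+t_i\otimes x$. Put $\tau(b)=t_ibt_i^{-1}$. Then $x$ acts on $B$ by $\delta(b)=xb-\tau(b)x$, and $\delta(bb')=\delta(b)b'+\tau(b)\delta(b')$.

{\bf (Step 1)} We show that $B$ is a matrix algebra. We begin with a standard argument for $q$-skew derivations (cf.\ \cite{GL}). The radical $J$ of $B$ is graded, and $J+\delta(J)$ is an ideal. For homogeneous $b_1,\dots,b_r\in J$, the $q$-Leibniz rule gives
\[
\delta^r(b_1\cdots b_r)\equiv c\,\delta(b_1)\cdots\delta(b_r)\pmod J,
\]
where $c\neq0$ is a $q$-factorial times a power of $q$. Taking $r$ with $J^r=0$, we see that $J+\delta(J)$ is nilpotent. So $J$ is stable under $U$. Then $JM$ is a proper submodule of $M$, and $J=0$.

A central idempotent $p$ of $B$ has weight zero, because the grading comes from a connected torus. From $\delta(p)=\delta(p^2)=2p\,\delta(p)$ we get $\delta(p)=0$. So $p$ commutes with $U$ and is a scalar. Hence $B$ is simple. We may write $M=M'\otimes M''$ as vector spaces, with $B=\End(M')\otimes1$.

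{\bf (Step 2)} The grading of $B$ is induced by a grading of $M'$, and then $M''=\Hom_B(M',M)$ is graded as well. This gives $t_i=t_i'\otimes t_i''$. Every $\tau$-derivation of a matrix algebra is inner. So $\delta(b)=(x'\otimes1)b-\tau(b)(x'\otimes1)$ for some $x'\in\End(M')$ of the same weight as $x$. The operator $(t_i'^{-1}\otimes1)(x-x'\otimes1)$ commutes with $B$, so it lies in $1\otimes\End(M'')$. We conclude that
\[
e_i=e_i'\otimes t_i''^{-1}+1\otimes e_i'',\qquad f_i=f_i'\otimes1+t_i'\otimes f_i'',
\]
where $e_i',e_i''$ have weight $\alpha_i$ and $f_i',f_i''$ have weight $-\alpha_i$.

{\bf (Step 3)} We check the defining relations on $M'$ and $M''$. Let $u$ be a quantum Serre expression or a commutator $[e_i,f_j]$ with $i\ne j$. The usual computation of $\Delta(u)$ uses only the commutation rules with the $t_i$. It writes the operator $u=0$ on $M$ as $u'\otimes t''+t'\otimes u''$, with $t',t''$ invertible of weight zero. The weight of $u$ is nonzero, so the two terms have different bidegrees. Hence $u'=u''=0$.

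For $i=j$ we have
\[
[e_i',f_i']\otimes t_i''^{-1}+t_i'\otimes[e_i'',f_i'']=\frac{t_i'\otimes t_i''-t_i'^{-1}\otimes t_i''^{-1}}{q_i-q_i^{-1}}.
\]
So there is $\lambda_i\in\kk$ such that
\[
[e_i',f_i']=\frac{\lambda_it_i'-t_i'^{-1}}{q_i-q_i^{-1}},\qquad [e_i'',f_i'']=\frac{t_i''-\lambda_it_i''^{-1}}{q_i-q_i^{-1}}.
\]
Suppose that $\lambda_i=0$, and take a nonzero homogeneous $v\in M'$ with $e_i'v=0$. For all $r\geq1$ the vector $e_i'f_i'^{\,r}v$ is then a nonzero multiple of $f_i'^{\,r-1}v$. This contradicts the nilpotence of $f_i'$.

Hence $\lambda_i=s_i^2$ with $s_i\ne0$. Replace $t_i',t_i'',f_i',e_i''$ by $s_it_i'$, $s_i^{-1}t_i''$, $s_i^{-1}f_i'$, $s_i^{-1}e_i''$. The formulas of Step~2 are unchanged, and all relations now hold. Thus $M'$ and $M''$ are finite-dimensional modules over the quantum affine algebra, with tensor product $M$. They are simple because $M$ is. A suitable choice of the signs of the $s_i$ makes $M'$ of type~1, and then $M''$ is of type~1 too.
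\end{proof}

\begin{prop}\label{prop:end}
For a mutable index $k$ there is an exact sequence
\[
0\longrightarrow\kk\longrightarrow\End(M_k)\longrightarrow Q_k\otimes P_k^* .
\]
\end{prop}
\begin{proof}
Send $b\in\End(M_k)$ to the composite
\[
P_k\longrightarrow M_k\otimes M_k'\xrightarrow{\ b\otimes1\ }M_k\otimes M_k'\longrightarrow Q_k .
\]
This defines a homomorphism of $U$-modules. Its kernel $B=\{b\mid(b\otimes1)P_k\subset P_k\}$ is a unital subalgebra. Since $x_k$ is irreducible, Lemma~\ref{lem:key} shows that $B$ is $\kk$ or $\End(M_k)$. In the second case $P_k=M_k\otimes Z$ for a proper nonzero subspace $Z$ of $M_k'$. But $Z$ is the image of $M_k^*\otimes P_k\to M_k'$, so it is a submodule. This contradicts the simplicity of $M_k'$.
\end{proof}

In the next statement $W$ need not be real, and need not commute with $V$.

\begin{prop}\label{prop:hom}
Let $V$ be a monomial in a cluster, $k$ a mutable index, and $W\in\F_S$ a simple object with $\Lambda(W,M_k)<\Lambda(V,M_k)$. Then
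\[
\Ext^1(W,V)\simeq\Hom_U(W\otimes P_k,\,V\otimes Q_k).
\]
This space is one-dimensional if $\ini(W)=[V]y_k^{-1}$, and zero otherwise.
\end{prop}
\begin{proof}
Put $C=\End(M_k)/\kk$. The sequence $0\to V\to V\otimes\End(M_k)\to V\otimes C\to0$ gives an exact sequence
\begin{multline*}
\Hom_U(W\otimes M_k,V\otimes M_k)\longrightarrow\Hom_U(W,V\otimes C)\\
\longrightarrow\Ext^1(W,V)\longrightarrow\Ext^1(W\otimes M_k,V\otimes M_k).
\end{multline*}
The first term vanishes by (R3), and the last map vanishes by Lemma~\ref{lem:kill}(i). So $\Ext^1(W,V)\simeq\Hom_U(W,V\otimes C)$.

By Proposition~\ref{prop:end}, $V\otimes C$ is a nonzero submodule of $(V\otimes Q_k)\otimes P_k^*$. The latter has a simple socle $W_0$, since $V\otimes Q_k$ is real. Hence
\[
\Hom_U(W,V\otimes C)=\Hom_U(W,V\otimes Q_k\otimes P_k^*)\simeq\Hom_U(W\otimes P_k,V\otimes Q_k).
\]
This space is one-dimensional for $W\simeq W_0$ and zero otherwise. Let $G$ be the product of the cluster. For large $r$, the surjection $W_0\otimes P_k\to V\otimes Q_k$ shows that $W_0\hd G^r$ has class $[V][G]^ry_k^{-1}$. Thus $\ini(W_0)=[V]y_k^{-1}$, and this property characterizes $W_0$.
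\end{proof}

\begin{rem}
Take $V$ trivial. Then $\End(M_k)/\kk$ has a simple socle, and this socle has a unique nonsplit extension with the trivial module. It plays the part which the adjoint evaluation module plays in \cite{CG,Ko}.
\end{rem}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:cluster}(i), $V\otimes V'$ is a monomial in some cluster. Hence so are $V$ and $V'$.

We prove (i). Suppose that $\Ext^1(V,V')\ne0$. Then $\pi_{V'}/\pi_V\in\A_S$, so $[V']/[V]=\prod_ky_k^{\beta_k}$ with $\beta\ne0$. By \eqref{eq:sym} we may assume that some $\beta_k$ is negative, that is, $\Lambda(V',M_k)<\Lambda(V,M_k)$. Proposition~\ref{prop:hom} shows that the group is one-dimensional and that $V'\otimes P_k\simeq V\otimes Q_k$. As $P_k$ and $Q_k$ are coprime, $V\simeq X\otimes P_k$ and $V'\simeq X\otimes Q_k$ for a monomial $X$. Conversely, $X\otimes M_k$ is real. So its two tensor products with $M_k'$ have simple heads, and they are nonsplit extensions in the two directions.

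We prove (ii). Put $r=\sum_k\nu_k$. This is the number of irreducible factors of $[V]$, so it depends on neither the window nor the cluster. We may therefore assume that $\pi_V$ involves the first variable of no maximal string of $S$. Then $\nu_k=0$ for frozen $k$.

{\bf (Step 1)} We show that $\dim\Ext^1(V,V)\ge r$. Shift the $r$ prime factors of $V$ independently. This gives a family of modules over $(\kk^\times)^r$ whose members near $V$ are simple. By their highest weights, each simple module occurs only finitely often. Put $d=\dim V$. In the scheme of $d$-dimensional representations of $U$, the conjugates of this family form an irreducible set of dimension $r+d^2-1$ through $V$. The group $\Ext^1(V,V)$ is the tangent space of the scheme at $V$ modulo that of the orbit. The orbit has dimension $d^2-1$, and the inequality follows.

{\bf (Step 2)} Regard a self-extension $\widetilde V$ as a deformation of $V$ over $\kk[\varepsilon]/(\varepsilon^2)$. Let $h_{i,m}(\pi)$ be the eigenvalue of $h_{i,m}$ attached to a weight $\pi$. On the top weight space of $\widetilde V$, the element $h_{i,m}$ acts by $h_{i,m}(\pi_V)+\varepsilon\xi_{i,m}$. The map $\widetilde V\mapsto\xi$ is linear. It is injective, because for $\xi=0$ a lift of the highest weight vector generates a complement to $\varepsilon\widetilde V$ \cite[Section 3]{CMY}.

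The deformed eigenvalues come from Drinfeld polynomials of the same degrees with coefficients in $\kk[\varepsilon]/(\varepsilon^2)$; see \cite{CP2,CMY}. Hence $\xi$ is a linear combination of the families $(m^jh_{i,m}(Y_s))_{i,m}$ with $j\ge1$ and $Y_s$ dividing $\pi_V$. In the basis $(\pi_l)$ this reads
\[
\xi_{i,m}=\sum_lc_l(m)\,h_{i,m}(\pi_l),
\]
where the $c_l$ are polynomials without constant term. It suffices to show that each $c_l$ has degree at most $\nu_l$.

{\bf (Step 3)} Let $k$ be mutable, and put $E=M_k'\otimes M_k$. It has socle $Q_k$ and head $P_k$. For $N=P_k,Q_k$, let $\tilde\rho_N$ be the scalar by which $R_{N,\widetilde V}$ acts on the top weight space. Since $N\otimes V$ is simple, $N\otimes\widetilde V_z$ is generated by its top weight space at $z=1$, and hence for generic $z$. So $\tilde\rho_N^{-1}R_{N,\widetilde V}$ is the unique solution of a linear system over $\kk(z)$, and is rational. It is regular at $z=1$, since a leading polar coefficient would be a nonzero homomorphism killing the top weight space.

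The rational function $\phi_l=\rho_{\gamma_k,\pi_l}^{-1}$ has order $\delta_{kl}$ at $z=1$. By \eqref{eq:cartan},
\[
\frac{\tilde\rho_{Q_k}}{\tilde\rho_{P_k}}=\Bigl(\prod_l\phi_l^{\nu_l}\Bigr)\Bigl(1+\varepsilon\sum_lc_l(\sigma z\partial_z)\log\phi_l\Bigr).
\]
Suppose that $c_k$ has degree greater than $\nu_k$. Then this function has a pole at $z=1$. As in the proof of Lemma~\ref{lem:kill}, there is a rational homomorphism $E\otimes\widetilde V_z\to\widetilde V_z\otimes E$ with the same diagonal blocks as $\tilde\rho_{P_k}^{-1}R_{E,\widetilde V}$. Its block for $P_k$ is regular at $z=1$, while its block for $Q_k$ has a pole. Its leading coefficient is therefore a nonzero homomorphism
\[
E\otimes\widetilde V\longrightarrow\widetilde V\otimes Q_k .
\]
Now $E\otimes V=M_k'\otimes(M_k\otimes V)$ has the simple head $P_k\otimes V$. So every simple quotient of the source is $P_k\otimes V$, whereas every composition factor of the target is $V\otimes Q_k$. This contradiction proves the bound for mutable $k$.

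{\bf (Step 4)} Write $\PP_S$ additively. The element $\sum_lc_l\pi_l$ of $\PP_S\otimes\kk[m]$ involves only variables dividing $\pi_V$. The same holds for each mutable term, since $c_k\neq0$ implies $\nu_k>0$ by Step~3. So it holds for the sum of the frozen terms. That sum lies in $\ZZ_S\otimes\kk[m]$, so it is constant along maximal strings. It vanishes at their first points, so it is zero. Hence $c_l=0$ for frozen $l$.
\end{proof}

\section{Modules which do not commute}

\subsection{Moving an extension into a cluster}

\begin{lem}\label{lem:move}
Let $V,W$ be nonisomorphic simple modules, and let $G$ be real with $\Lambda(V,G)=\Lambda(W,G)$. For large $r$,
\[
\dim\Ext^1(W,V)\le\dim\Ext^1(W\hd G^r,\,V\hd G^r).
\]
\end{lem}
\begin{proof}
Put $V_r=V\hd G^r$ and $W_r=W\hd G^r$, and let $K_r$ be the kernel of $W\otimes G^r\to W_r$. The map $\theta_r\colon\Ext^1(W,V)\to\Ext^1(W\otimes G^r,V_r)$ is injective by Lemma~\ref{lem:kill}(ii).

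Fix $r$ so large that all factors of $V\otimes G^r$ and $W\otimes G^r$ commute with $G$. Then $V_{r+s}=V_r\otimes G^s$ and $K_{r+s}=K_r\otimes G^s$, and $\theta_{r+s}$ is $\theta_r$ followed by $-\otimes G^s$. Every factor $X$ of $K_r$ has $\Lambda(X,G)<\Lambda(V_r,G)$ by (R3).

We claim that $-\otimes G^s$ kills $\Ext^1(K_r,V_r)$ when $s$ is at least the length of $K_r$. Take a simple submodule $X$ of $K_r$. By Lemma~\ref{lem:kill}(i), a class tensored once with $G$ restricts to zero on $X\otimes G$. So it comes from $\Ext^1((K_r/X)\otimes G,V_{r+1})$. The module $(K_r/X)\otimes G$ is shorter, and its factors satisfy the same conditions. The claim follows by induction.

Thus the image of $\theta_{r+s}$ restricts to zero on $K_{r+s}$. It is therefore contained in the image of $\Ext^1(W_{r+s},V_{r+s})$.
\end{proof}

\begin{prop}\label{prop:sign}
Let $V,W$ be arbitrary nonisomorphic simple objects of $\F_S$ with $\Ext^1(W,V)\ne0$. For each cluster write $\ini(W)/\ini(V)=\prod_ky_k^{\beta_k}$.
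\begin{enumerate}
\item The vector $\beta$ is nonzero, and its entries are either all nonnegative or all nonpositive.
\item Suppose that $\beta$ has opposite signs in two clusters connected by mutations. Then $\dim\Ext^1(W,V)=1$, and $\ini(W)=\ini(V)y_k^{\pm1}$ for some cluster and some $k$.
\end{enumerate}
\end{prop}
\begin{proof}
We have $\beta\ne0$ because leading monomials determine simple modules. By \eqref{eq:deg}, $\Lambda(W,M_l)-\Lambda(V,M_l)=2\beta_l$, where $\beta_l=0$ for frozen $l$. Moreover, for any monomial $G$ and large $r$, the leading monomial of $V\hd G^r$ is $\ini(V)[G]^r$, and likewise for $W$.

(i) If $\beta$ has entries of both signs, there are positive integers $g_l$ with $\sum_lg_l\beta_l=0$. Apply Lemma~\ref{lem:move} to $G=\bigotimes_lM_l^{g_l}$. It gives a nonsplit extension between two monomials with ratio $\prod_ky_k^{\beta_k}$. This contradicts Theorem~\ref{thm:main}(i).

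(ii) The sign changes at a single mutation, say at $k$. The entries $\beta_l$ with $l\ne k$ are the same on both sides, so they vanish. Thus Lemma~\ref{lem:move} applies to $G=F_k$. The modules $V\hd F_k^r$ and $W\hd F_k^r$ commute with $F_k$, and their leading monomials differ by $y_k^{\beta_k}$. So they have the same exponent $\mu_k$ in ($*$). If $\mu_k\ge0$, both are monomials. If $\mu_k<0$, substitute $x_k=([P_k]+[Q_k])/[M_k']$. The exponent of $[M_k']$ is then $-\mu_k>0$, so both are monomials in the mutated cluster. In either case Theorem~\ref{thm:main}(i) gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}\,{\rm(i)} and {\rm(ii)}]
We use \eqref{eq:sym} freely.

(i) If $\ini(V')=[V]y_k^{-1}$ in a cluster in which $V$ is a monomial, the group is one-dimensional by \eqref{eq:deg} and Proposition~\ref{prop:hom}. Conversely, suppose that it is nonzero. If $\Lambda(V',V)<0=\Lambda(V,V)$, take any cluster in which $V$ is a monomial. Some $\beta_k$ is negative, and Proposition~\ref{prop:hom} applies.

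Let $\Lambda(V',V)=0$, and put $X=V'\hd V^r$ with $r$ large. Then $X$ commutes with $V$. It is real, because $[X]^2=[V]^{2r}\ini_V(V'\otimes V')$. By Lemma~\ref{lem:move} and Theorem~\ref{thm:main}(i), $[X]=[V]^{r+1}y_k^{\pm1}$ in a cluster in which $X$ and $V$ are monomials. Since $\Lambda(X,V)=0$, the module $M_k$ is not a factor of $V$, and hence not a factor of $X$. Mutating at $k$ if necessary, we obtain $\ini(V')=[X]/[V]^r=[V]y_k^{-1}$.

(ii) Suppose that the group is nonzero, and take $W=V'$ in Proposition~\ref{prop:sign}. If $\beta\le0$ in the cluster of $V$, apply Proposition~\ref{prop:hom}. If $\beta\ge0$ in the cluster of $V'$, apply it with the two modules exchanged. In the remaining case Proposition~\ref{prop:sign}(ii) applies.
\end{proof}

\subsection{Categories in which all simple objects are real}

Two more lemmas are needed. The first is a form of the proper Laurent monomial property of \cite{CKLP}.

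\begin{lem}\label{lem:proper}
Let $W\in\F_S$ be real, and let $X$ be a monomial in a cluster. If $[X]$ occurs in the Laurent expansion of $[W]$ in that cluster, then $W\simeq X$.
\end{lem}
\begin{proof}
Let $G$ be the product of the cluster. For large $r$, the module $X\otimes G^r$ is a composition factor of $W\otimes G^r$. By (R2), $\Lambda(X,N)\le\Lambda(W,N)$ and $\Lambda(N,X)\le\Lambda(N,W)$ for all simple $N$. Let $N$ run over a cluster in which $W$ is a monomial. Then $\dd(W,N)=0$, so both inequalities are equalities and $X$ commutes with $N$. Thus $\pi_X/\pi_W\in\A_S$ is orthogonal to a basis of $\PP_S$, and is trivial.
\end{proof}

\begin{lem}\label{lem:simple}
If all simple objects of $\F_S$ are real, then $|b_{lk}|\le1$ for all mutable indices $k,l$ of any cluster.
\end{lem}
\begin{proof}
Suppose that $b_{lk}\ge2$, so that $x_l^2$ divides $[P_k]$ and $x_k^2$ divides $[Q_l]$. The class of $M_k'\otimes M_l'$ is a sum of four distinct Laurent monomials, three of which are
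\[
u=\frac{[Q_k][P_l]}{x_kx_l},\qquad v=\frac{[P_k][P_l]}{x_kx_l},\qquad w=\frac{[Q_k][Q_l]}{x_kx_l}.
\]
Only $u$ and $v$ involve $x_k^{-1}$, and only $u$ and $w$ involve $x_l^{-1}$. Let $Z$ be the composition factor in which $u$ occurs. Applying ($*$) to the factors of $Z\otimes F_k^r$ and of $Z\otimes F_l^r$, we see that $v$ and $w$ also occur in $[Z]$. So $vw$ occurs in the class of the real module $Z\otimes Z$. All exponents of $vw$ are nonnegative. Lemma~\ref{lem:proper} gives $[Z]^2=vw$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}\,{\rm(iii)}]
Suppose that $\Ext^1(V',V)\ne0$. Take $r$ so large that all composition factors of $V'\otimes V^r$ commute with $V$. We claim that there are a factor $X$ and a cluster, in which $X$ and $V$ are monomials, such that $[X]/[V]^{r+1}$ is $1$ or some $y_k^{\pm1}$.

If $\Lambda(V',V)\ge0$, then $\Ext^1(V'\otimes V^r,V^{r+1})\ne0$ by Lemma~\ref{lem:kill}(ii). So $\Ext^1(X,V^{r+1})\ne0$ for some factor $X$. As $X$ is real, Theorem~\ref{thm:main} proves the claim. If $\Lambda(V',V)<0$, take $X=V'\hd V^r$ and a cluster in which $X$ and $V$ are monomials. Then $\ini(V')=[X]/[V]^r$, and Proposition~\ref{prop:hom} proves the claim.

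The Laurent monomial $u=[X]/[V]^r$ occurs in $[V']$. We check that the exponent of each $x_l$ in $u$ is nonnegative. If $M_l$ is not a factor of $V$, it is the exponent of $x_l$ in $[X]$. If $M_l$ is a mutable factor of $V$, the assertion follows from the claim and Lemma~\ref{lem:simple}. If $l$ is frozen, it holds for every term of $[V']$. By Lemma~\ref{lem:proper} we have $[V']=u$. So $V'$ is a monomial in the same cluster as $V$, and the two modules commute.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{CKLP} G.~Cerulli Irelli, B.~Keller, D.~Labardini-Fragoso and P.-G.~Plamondon, \emph{Linear independence of cluster monomials for skew-symmetric cluster algebras}, Compos. Math. \textbf{149} (2013).

\bibitem{CG} V.~Chari and J.~Greenstein, \emph{An application of free Lie algebras to current algebras and their representation theory}, arXiv:math/0502409.

\bibitem{CM} V.~Chari and A.~Moura, \emph{Characters and blocks for finite-dimensional representations of quantum affine algebras}, Int. Math. Res. Not. (2005).

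\bibitem{CMY} V.~Chari, A.~Moura and C.~Young, \emph{Prime representations from a homological perspective}, Math. Z. \textbf{274} (2013), 613--645.

\bibitem{CP1} V.~Chari and A.~Pressley, \emph{Quantum affine algebras}, Comm. Math. Phys. \textbf{142} (1991).

\bibitem{CP2} V.~Chari and A.~Pressley, \emph{Weyl modules for classical and quantum affine algebras}, Represent. Theory \textbf{5} (2001).

\bibitem{EM} P.~Etingof and A.~Moura, \emph{Elliptic central characters and blocks of finite dimensional representations of quantum affine algebras}, Represent. Theory \textbf{7} (2003).

\bibitem{FM} E.~Frenkel and E.~Mukhin, \emph{Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras}, Comm. Math. Phys. \textbf{216} (2001).

\bibitem{FR} E.~Frenkel and N.~Reshetikhin, \emph{The $q$-characters of representations of quantum affine algebras and deformations of $\mathcal W$-algebras}, Contemp. Math. \textbf{248} (1999).

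\bibitem{GLS} C.~Geiss, B.~Leclerc and J.~Schr\"oer, \emph{Factorial cluster algebras}, Doc. Math. \textbf{18} (2013).

\bibitem{GL} K.~R.~Goodearl and E.~S.~Letzter, \emph{Prime ideals in skew and $q$-skew polynomial rings}, Mem. Amer. Math. Soc. \textbf{109} (1994).

\bibitem{He} D.~Hernandez, \emph{The Kirillov--Reshetikhin conjecture and solutions of $T$-systems}, J. Reine Angew. Math. \textbf{596} (2006).

\bibitem{HL1} D.~Hernandez and B.~Leclerc, \emph{Cluster algebras and quantum affine algebras}, Duke Math. J. \textbf{154} (2010).

\bibitem{HL2} D.~Hernandez and B.~Leclerc, \emph{A cluster algebra approach to $q$-characters of Kirillov--Reshetikhin modules}, J. Eur. Math. Soc. \textbf{18} (2016).

\bibitem{KKKO} S.-J.~Kang, M.~Kashiwara, M.~Kim and S.-j.~Oh, \emph{Simplicity of heads and socles of tensor products}, Compos. Math. \textbf{151} (2015).

\bibitem{KK} M.~Kashiwara and M.~Kim, \emph{Laurent phenomenon and simple modules of quiver Hecke algebras}, Compos. Math. \textbf{155} (2019).

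\bibitem{KKOP1} M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park, \emph{Monoidal categorification and quantum affine algebras}, Compos. Math. \textbf{156} (2020); arXiv:1910.08307.

\bibitem{KKOP2} M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park, \emph{Monoidal categorification and quantum affine algebras II}, Invent. Math. \textbf{236} (2024); arXiv:2103.10067.

\bibitem{Ko} R.~Kodera, \emph{Extensions between finite-dimensional simple modules over a generalized current Lie algebra}, Transform. Groups \textbf{15} (2010); arXiv:0908.3738.

\bibitem{Lu} M.~A.~Lunde, \emph{Self-extensions and prime factorizations of quantum affine algebras}, Ph.D. thesis, University of California, Riverside.

\bibitem{Na} H.~Nakajima, \emph{Quiver varieties and cluster algebras}, Kyoto J. Math. \textbf{51} (2011).

\bibitem{Sa} H.~Sakamoto, \emph{Monoidal analog of cluster-tilting theory and monoidal reachability of acyclic cluster algebras}, arXiv:2611.34918.

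\end{thebibliography}

\end{document}
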